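# The one-sided Liouville problem for Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priola and Zabczyk proved that the bounded solutions of a hypoelliptic Ornstein–Uhlenbeck equation are constant exactly when the drift matrix has no eigenvalue with positive real part. They asked whether the same holds for nonnegative solutions. We prove that it does, with no growth assumption. The theorem extends to a large class of nonlocal operators, including the fractional Kolmogorov operator. A counterexample shows that it can fail when the jumps have exponential tails. For diffusions we also determine all nonnegative solutions, for every drift matrix and in every dimension.

## 1. Introduction

Let $B,Q$ be real $d\times d$ matrices, with $Q$ symmetric and nonnegative definite. Let $\nu$ be a symmetric Lévy measure on $\mathbb R^d$. Put
$$
\mathcal Af(x)=\tfrac12\operatorname{tr}(QD^2f(x))+\tfrac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\nu(dz),\qquad L=\mathcal A+Bx\cdot\nabla .
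$$
Write $B^*$ for the transpose of $B$ and $s(B)$ for the largest real part of its eigenvalues.

A *nonnegative solution* is a Borel function $u\ge0$ such that $u$ and $\int_{|z|>1}u(\cdot+z)\nu(dz)$ are locally integrable and
$$
\int u\,\big(\mathcal A\varphi-\operatorname{div}(\varphi Bx)\big)dx=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).
$$
When $\nu=0$, the standard assumption is the Kalman condition
$$
\operatorname{rank}[Q^{1/2},BQ^{1/2},\dots,B^{d-1}Q^{1/2}]=d. \tag{K}
$$
It is equivalent to $\int_0^1e^{sB}Qe^{sB^*}ds>0$. Solutions are then smooth by Hörmander's theorem.

### Previous results

Let $\nu=0$ and assume (K). Priola and Zabczyk [10] proved that all bounded solutions are constant if and only if $s(B)\le0$. The *one-sided Liouville problem* asks whether $s(B)\le0$ forces all nonnegative solutions to be constant. It is stated as open in [9] and is question (Q) in [6]. The best previous results that I know give a positive answer in the following cases.

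- $Q>0$ and $\sup_{t\in\mathbb R}\|e^{tB}\|<\infty$ (Kogoj, Lanconelli and Priola [5], who also treat recurrent processes).
- $Q>0$ and $u$ grows at most exponentially, or (K) holds and $u=O(|x|^\delta)$ with $\delta<1$ (Priola [9]).
- All eigenvalues of $B$ are purely imaginary (Kogoj, Lanconelli and Tralli [6]).

For operators with jumps, Liouville theorems for *bounded* solutions are in [10, 13, 14]. Cranston, Orey and Rösler [1] found the Martin boundary of nondegenerate Ornstein–Uhlenbeck diffusions in dimension two.

### New results

We use two conditions. The first is a version of Kallenberg's smoothing condition [2].

**(N)** Let $Q^{(r)}=Q+\int_{|z|\le r}zz^*\nu(dz)$. The least eigenvalue of $\int_0^1e^{sB}Q^{(r)}e^{sB^*}ds$, divided by $r^2\log(1/r)$, tends to $\infty$ as $r\downarrow0$.

**(T)** There are $R,C\ge1$ such that $C^{-1}\bar\nu\le\nu\le C\bar\nu$ on $\{|z|>R\}$, where
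$$
\bar\nu(E)=\int_{S^{d-1}}\sigma(d\omega)\int_{\mathbb R}\mathbf 1_E(r\omega)(1+|r|)^{-1-\alpha(\omega)}dr .
$$
Here $\sigma$ is a finite measure, possibly zero, and $\alpha$ is a Borel function with values in some $[\alpha_1,\alpha_2]\subset(0,\infty)$.

**Theorem A.** *Assume (N) and (T). Every nonnegative solution of $Lu=0$ is a.e. constant if and only if $s(B)\le0$.*

For $\nu=0$, condition (N) is (K), and (T) holds with $\sigma=0$. So **Theorem A settles the one-sided Liouville problem in full.**

The theorem also covers every symmetric stable noise, including cylindrical and degenerate ones, for which $(Q^{(1)},B)$ satisfies (K). For example, for every $s\in(0,1)$, all nonnegative solutions of
$$
v\cdot\nabla_xu+(-\Delta_v)^su=0\quad\text{on }\mathbb R^{2n}
$$
are constant. The Harnack inequality is false for this equation [3].

The tail condition cannot be removed.

**Theorem B.** *On $\mathbb R\times\mathbb R^3$, let*
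$$
Lf(x,y)=\tfrac12\Delta f-x\,\partial_xf+3\int_{\mathbb R}\big(f(x+z,y)-f(x,y)\big)e^{-|z|}dz .
$$
*Here $Q=I$ and $s(B)=0$. Nevertheless $Lu=0$ has a nonconstant $C^2$ solution with $0<u\le Ce^{|x|}$.*

Finally, **Theorem C** in Section 6 lists all minimal nonnegative solutions when $\nu=0$ and (K) holds, for arbitrary $B$ and $d$.

### Method

The starting point is the idea behind Klimsiak's Bôcher theorem for drift-perturbed Lévy operators [4]. He mollifies a nonnegative distributional solution, applies Dynkin's formula, and uses positivity to obtain an excessive function. The singularity then appears as a nonnegative defect, and no Green function estimates are needed.

We apply this idea with the singular point at infinity. The defect is $u-P_tu$, where $P_t$ is the Ornstein–Uhlenbeck semigroup. Section 2 shows that it vanishes under (T). In Theorem B it does not.

Next we show that nonnegative $P_t$-invariant functions are convex. With a Gaussian part satisfying (K), this is a result of Priola and Zabczyk based on an idea of Kwapień [12]. To treat pure jump noise we prove a global bound on the Hessian of a log-density (Section 3). A symmetry argument at the origin finishes the proof.

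## 2. From distributional solutions to invariant functions

Let $Z$ be the Lévy process with generator $\mathcal A$. Put
$$
Y_t=\int_0^te^{-sB}dZ_s,\qquad X^x_t=e^{tB}(x+Y_t),\qquad P_tf(x)=\mathbb Ef(X^x_t).
$$

**Proposition 1.** *Let $u$ be a nonnegative solution and $T>0$. Then $P_Tu\le u$ a.e. If (T) holds, then $P_Tu=u$ a.e.*

For diffusions this is a uniqueness statement of Widder type; compare [8].

**Proof.** Fix $R\ge1$, taken from (T) if that condition holds. Let $\nu^1=\nu|_{\{|z|>R\}}$ and $\lambda=\nu^1(\mathbb R^d)$. Write $Z=Z^0+Z^1$, where $Z^1$ consists of the jumps larger than $R$, and correspondingly $Y=Y^0+Y^1$. Let $\mathcal A_t$ and $\mathcal A^0_t$ be the generators of the Lévy processes $e^{-tB}Z$ and $e^{-tB}Z^0$, with $t$ frozen.

*Step 1: mollification along the flow.* For $\rho\in C_c^\infty$ set $\phi_{t,y}(x)=e^{-t\operatorname{tr}B}\rho(y-e^{-tB}x)$ and
$$
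h_\rho(t,y)=\int u\,\phi_{t,y}\,dx=\int u\big(e^{tB}(y-a)\big)\rho(a)\,da .
$$
This function is smooth. We have $\partial_t\phi_{t,y}=-\operatorname{div}_x(\phi_{t,y}Bx)$. Applying $\mathcal A_t$ to $\phi_{t,y}(x)$ in $y$ is the same as applying $\mathcal A$ in $x$. Hence
$$
(\partial_t+\mathcal A_t)h_\rho(t,y)=\int u\,\big(\mathcal A\phi_{t,y}-\operatorname{div}(\phi_{t,y}Bx)\big)dx=0. \tag{1}
$$
Because the mollifier moves with the flow, the commutator that occurs in [4] is absent. Rewrite (1) as
$$
(\partial_t+\mathcal A^0_t-\lambda)h_\rho=-g_\rho,\qquad g_\rho(t,y)=\int h_\rho(t,y+e^{-tB}z)\,\nu^1(dz).
$$
The function $g_\rho$ is finite and smooth by the integrability assumed of $u$.

Now let $\rho\ge0$, and write $Y^0_{s,t}=Y^0_t-Y^0_s$. On $[0,T]$ the jumps of $Y^0$ are bounded by some $R'$. By Itô's formula, $e^{-\lambda(t-s)}h_\rho(t,y+Y^0_{s,t})$ is a nonnegative local supermartingale for $t\in[s,T]$. Fatou's lemma gives
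$$
\mathbb E\,h_\rho(t,y+Y^0_{s,t})\le e^{\lambda T}h_\rho(s,y),\qquad 0\le s\le t\le T. \tag{2}
$$

*Step 2: no loss between large jumps.* Write $h=h_\rho$ and $g=g_\rho$. Choose $\tilde\rho\in C_c^\infty$ with
$$
\tilde\rho(a)\ge\sup_{|b|\le R'}(\rho+|\nabla\rho|)(a+b).
$$
Then $(h+|\nabla h|)(t,y+b)\le h_{\tilde\rho}(t,y)$ for $|b|\le R'$.

Take cutoffs $\chi_k=\chi(\cdot/k)\in C_c^\infty$ with $0\le\chi_k\uparrow1$. The difference $\mathcal A^0_t(\chi_kh)-\chi_k\mathcal A^0_th$ equals
$$
h\,\mathcal A^0_t\chi_k+e^{-tB}Qe^{-tB^*}\nabla\chi_k\cdot\nabla h+\int_{|z|\le R}(\delta_z\chi_k)(\delta_zh)\,\nu(dz),
$$
where $\delta_zf(y)=f(y+e^{-tB}z)-f(y)$. Its absolute value is at most $Ck^{-1}h_{\tilde\rho}(t,y)$. By (2) for $\tilde\rho$, its expectation along $y+Y^0_{s,t}$ is $O(1/k)$, uniformly in $t$.

Apply Dynkin's formula to $e^{-\lambda(t-s)}\chi_kh$ and let $k\to\infty$. Monotone convergence yields
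$$
h(s,y)=e^{-\lambda(T-s)}\mathbb Eh(T,y+Y^0_{s,T})+\int_s^Te^{-\lambda(t-s)}\mathbb Eg(t,y+Y^0_{s,t})\,dt .
$$
The right side is the mean of $h$ along the full process started at $(s,y)$ and stopped at the earlier of $T$ and its first large jump.

Let $\tau_n$ be the time of the $n$th jump of $Z^1$, with $\tau_n=\infty$ if $\lambda=0$. Iterating with the strong Markov property gives
$$
h(0,y)=\mathbb E[h(T,y+Y_T);\tau_n>T]+D_n(y),\qquad D_n(y)=\mathbb E[h(\tau_n,y+Y_{\tau_n});\tau_n\le T].
$$
Therefore
$$
0\le D_n\le\rho*u,\qquad \rho*u-\rho*P_Tu=\lim_{n\to\infty}D_n . \tag{3}
$$
This proves $P_Tu\le u$ a.e. It remains to show that $D_n\to0$ under (T).

*Step 3: many large jumps can be replaced by at most $d$.* Let $m_t=\int_0^t(e^{-sB})_\#\nu^1\,ds$, where $\#$ denotes the image measure. Put $G(t,y)=\mathbb Eg(t,y+Y^0_t)$. Conditioning on $\tau_{n+1}$ gives
$$
D_{n+1}(y)=\frac1{n!}\int_0^Te^{-\lambda t}\int G(t,y+a)\,m_t^{*n}(da)\,dt. \tag{4}
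$$
Define $\bar m_t$ in the same way as $m_t$, with $\bar\nu$ in place of $\nu^1$. We claim that
$$
\bar m_t^{*n}\le C_1^n\sum_{k=1}^d\bar m_t^{*k},\qquad n\ge1,\ t\le T. \tag{5}
$$

The measure $\bar m_t$ is the image of $ds\,\sigma(d\omega)(1+|r|)^{-1-\alpha(\omega)}dr$ under $a=rv$, where $v=e^{-sB}\omega$. Consider $n$ such points $a_i=r_iv_i$. For $I\subset\{1,\dots,n\}$ with $1\le|I|\le d$, let $\Omega_I$ be the set of configurations in which

- the vectors $(a_i)_{i\in I}$ are linearly independent, and
- every other $a_j$ is a linear combination of them with coefficients in $[-1,1]$.

These sets cover almost all configurations. Indeed, choose among the $a_i$ a basis of their span with maximal volume, and apply Cramer's rule.

Fix $I$, all pairs $(s_i,\omega_i)$, and all $r_j$ with $j\notin I$. If this slice of $\Omega_I$ is nonempty, then $\sum_{j\notin I}a_j=\sum_{i\in I}b_iv_i$, where the $b_i$ do not depend on $(r_i)_{i\in I}$. On the slice, $|b_i|\le(n-1)|r_i|$. Substitute $r_i'=r_i+b_i$ for $i\in I$. Then
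$$
\sum_{j=1}^na_j=\sum_{i\in I}r_i'v_i,\qquad 1+|r_i'|\le n(1+|r_i|).
$$
So the contribution of $\Omega_I$ to $\bar m_t^{*n}$ is at most $n^{d(1+\alpha_2)}\,\bar m_T(\mathbb R^d)^{n-|I|}\,\bar m_t^{*|I|}$. Summing over the at most $2^n$ sets $I$ proves (5).

By (T), $m_t\le C\bar m_t$ and $\bar m_t\le Cm_t+\gamma_0$, where $\gamma_0$ is a finite, compactly supported measure independent of $t\le T$. With $\gamma=\sum_{i=0}^d\gamma_0^{*i}$, inequality (5) gives
$$
m_t^{*n}\le C_2^n\sum_{j=0}^dm_t^{*j}*\gamma .
$$
By (4) and (3),
$$
D_{n+1}(y)\le\frac{C_2^n}{n!}\sum_{j=0}^dj!\int D_{j+1}(y+b)\,\gamma(db)\le\frac{(d+1)!\,C_2^n}{n!}\int(\rho*u)(y+b)\,\gamma(db).
$$
The right side tends to $0$. ∎

## 3. A global bound for the Hessian of a log-density

**Lemma 2.** *There are constants $\Lambda_d,K_d$ with the following property. Consider a symmetric infinitely divisible law on $\mathbb R^d$ whose Lévy measure is carried by $\{|a|\le1\}$. Let $\Sigma_0$ be its covariance and $e^{-\psi}$ its characteristic function. Suppose that, for some $\Lambda\ge\Lambda_d$,*
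$$
\Sigma_0\ge\Lambda I,\qquad \psi(\theta)\ge\Lambda\log(2+|\theta|)\quad\text{for }|\theta|\ge1 .
$$
*Then the law has a strictly positive $C^2$ density $q$, and $\|D^2\log q\|\le K_d$ on $\mathbb R^d$.*

**Proof.** We use the Esscher–Cramér tilt and prove a local limit estimate that is uniform in the tilt. For large $\Lambda$, Fourier inversion gives a $C^2$ density $q$. Let $\Gamma$ be the Gaussian covariance and $m$ the Lévy measure. The logarithm of the Laplace transform is
$$
\Psi(\xi)=\tfrac12\Gamma\xi\cdot\xi+\int(\cosh(\xi\cdot a)-1)\,m(da).
$$
Since $D^2\Psi\ge\Sigma_0>0$, the map $\nabla\Psi$ is onto.

Fix $x$ and choose $\xi$ with $\nabla\Psi(\xi)=x$. The probability density $f(y)=e^{\xi\cdot(x+y)-\Psi(\xi)}q(x+y)$ has mean zero and covariance $\Sigma=D^2\Psi(\xi)\ge\Lambda I$. Its characteristic function is $e^{-\phi}$, where
$$
\phi(\theta)=\tfrac12\Gamma\theta\cdot\theta+\int(1+i\theta\cdot a-e^{i\theta\cdot a})e^{\xi\cdot a}m(da).
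$$
Put $p=\operatorname{Re}\phi$ and $J=(\det\Sigma)^{-1/2}$. We use three facts.

1. $p\ge\psi$. Indeed, by symmetry, $e^{\xi\cdot a}$ may be replaced in $p$ by $\cosh(\xi\cdot a)\ge1$.
2. By Taylor's formula, $|\phi(\theta)-\frac12\Sigma\theta\cdot\theta|\le\frac16|\theta|\,\Sigma\theta\cdot\theta$. In particular $p(\theta)\ge\frac13\Sigma\theta\cdot\theta$ for $|\theta|\le1$.
3. $p(\theta-\theta')\le2p(\theta)+2p(\theta')$, since the functions $t^2$ and $1-\cos t$ have this property.

Below, $o(1)$ refers to $\Lambda\to\infty$ and is uniform in the law and in $x$.

Tile $\mathbb R^d$ by closed cubes $U$ of diameter $1$. If $\theta_U$ minimizes $p$ on $U$, fact 3 gives $p(\theta-\theta_U)\le4p(\theta)$ on $U$. By fact 2,
$$
\int_Ue^{-p/2}d\theta\le\int_{|\theta|\le1}e^{-p/8}d\theta\le C_dJ .
$$
By fact 1, $e^{-p}\le e^{-\psi/2}e^{-p/2}$. Therefore
$$
\int_{|\theta|>1}(1+|\theta|^2)e^{-p}d\theta\le C_dJ\sum_U\sup_{\theta\in U}(2+|\theta|)^{2-\Lambda/2}=o(1)J. \tag{6}
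$$

On $|\theta|\le1$ substitute $\theta=\Sigma^{-1/2}\eta$. The new domain contains $\{|\eta|\le\sqrt\Lambda\}$. On that domain, fact 2 gives
$$
|e^{-\phi}-e^{-|\eta|^2/2}|\le\tfrac16\Lambda^{-1/2}|\eta|^3e^{-|\eta|^2/3}.
$$
Hence $\int_{|\theta|\le1}e^{-\phi}d\theta=((2\pi)^{d/2}+o(1))J$. Also $\int_{|\theta|\le1}e^{-p}d\theta\le C_dJ$.

For large $\Lambda$, these estimates, (6) and Fourier inversion give
$$
f(0)\ge c_dJ>0,\qquad |\nabla f(0)|+\|D^2f(0)\|\le C_dJ .
$$
Thus $q(x)>0$, and $D^2\log q(x)=D^2\log f(0)$ is bounded by a constant depending only on $d$. ∎

**Corollary 3.** *Under (N), the law of $X^0_1$ is a convolution $q*\mu'$. Here $\mu'$ is a probability measure and $q$ is a strictly positive density satisfying, for some $K<\infty$,*
$$
q(y)^2\le e^{K|c|^2}q(y+c)\,q(y-c)\qquad\text{for all }y,c\in\mathbb R^d. \tag{7}
$$

**Proof.** This law is symmetric and infinitely divisible. Its Gaussian covariance is $\Gamma=\int_0^1e^{sB}Qe^{sB^*}ds$ and its Lévy measure is $m=\int_0^1(e^{sB})_\#\nu\,ds$. Let $v(r)$ be the least eigenvalue of $\Gamma+\int_{|a|\le r}aa^*m(da)$. Since $e^{sB}$ is bounded on $[0,1]$, (N) gives $v(r)/(r^2\log(1/r))\to\infty$.

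Let $q$ be the convolution factor consisting of the Gaussian part and the jumps with $|a|\le\varepsilon$. Dilate it by $1/\varepsilon$. The dilated law has covariance at least $\varepsilon^{-2}v(\varepsilon)I$. Since $1-\cos t\ge t^2/3$ for $|t|\le1$, its exponent satisfies
$$
\psi(\theta)\ge\frac{v(r)}{3r^2},\qquad r=\varepsilon/|\theta|,\quad|\theta|\ge1 .
$$
So Lemma 2 applies for small $\varepsilon$. Undoing the dilation gives (7) with $K=K_d/\varepsilon^2$. ∎

## 4. Proof of Theorem A

**Suppose $s(B)\le0$.** Let $u$ be a nonnegative solution. By Proposition 1, $P_nu=u$ a.e. for all $n\in\mathbb N$.

*Convexity.* Put $W_n=\sum_{k=1}^ne^{-kB}e^{-kB^*}$. All eigenvalues of $e^{-B^*}$ have modulus at least $1$. Hence $W_n\theta\cdot\theta\uparrow\infty$ for every $\theta\ne0$. By Dini's theorem this is uniform on the unit sphere, so $W_n^{-1}\to0$. This is a discrete form of null controllability with vanishing energy [11].

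Given $w\in\mathbb R^d$, the vectors $c_k=e^{-kB^*}W_n^{-1}w$ satisfy
$$
\sum_{k=1}^ne^{-kB}c_k=w,\qquad\sum_{k=1}^n|c_k|^2=W_n^{-1}w\cdot w .
$$
The variable $Y_n$ has the law of $\sum_{k=1}^ne^{-kB}\eta_k$, where the $\eta_k$ are independent copies of $X_1^0$. Integrate out the factors $\mu'$ of Corollary 3. We obtain a Borel function $U_n$ with values in $[0,\infty]$ such that
$$
P_nu(x)=\int U_n\Big(x+\sum_ke^{-kB}y_k\Big)\prod_kq(y_k)\,dy_1\cdots dy_n .
$$
By a change of variables, $P_nu(x\pm w)$ is the same integral with $q(y_k\mp c_k)$ in place of $q(y_k)$. Inequality (7) and Cauchy–Schwarz give, for a.e. $x$,
$$
u(x)^2\le\exp\big(K\,W_n^{-1}w\cdot w\big)\,u(x+w)\,u(x-w).
$$
Let $n\to\infty$. For every $w$ we obtain $2u(x)\le u(x+w)+u(x-w)$ for a.e. $x$. Thus all mollifications of $u$ are convex, and $u$ agrees a.e. with a finite convex function. Replace $u$ by this continuous version.

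*Constancy.* We have $P_1u=u$ on a dense set, so Fatou's lemma gives $P_1u(0)\le u(0)$. Since $X_1^0$ is symmetric,
$$
\mathbb E\big[u(X_1^0)+u(-X_1^0)-2u(0)\big]\le0 .
$$
The integrand is nonnegative by convexity, and $X^0_1$ has a strictly positive density. Hence $u(x)+u(-x)=2u(0)$ for all $x$. It follows that $0\le u\le2u(0)$. A bounded convex function on $\mathbb R^d$ is constant.

**Suppose $s(B)>0$.** We construct a bounded nonconstant solution; compare [10]. Let $\beta$ be an eigenvalue with $\operatorname{Re}\beta>0$. Choose a real-linear map $\ell:\mathbb R^d\to\mathbb C$ with $\ell(Bx)=\beta\ell(x)$ and with $1$ in its range.

By (T), $Z_1$ has a finite moment of some positive order. So $V=\int_0^\infty e^{-\beta s}d\ell(Z_s)$ converges a.s. Define $f(0)=1$ and
$$
f(w)=1+\cos\Big(\arg w-\frac{\operatorname{Im}\beta}{\operatorname{Re}\beta}\log|w|\Big)\quad(w\ne0),\qquad u(x)=\mathbb Ef(\ell(x)+V).
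$$
Then $0\le u\le 2$ and $f(e^{\beta t}w)=f(w)$. Moreover, $V$ has the law of $\ell(Y_t)+e^{-\beta t}V'$, with $V'$ an independent copy of $V$. Hence $P_tu=u$.

If $\ell(x)\ne0$, then $u(e^{nB}x)=\mathbb Ef(\ell(x)+e^{-\beta n}V)\to f(\ell(x))$. Since $f(1)\ne f(-1)$, the function $u$ is not a.e. constant.

Finally, define $h_\rho$ as in Section 2. Its spatial derivatives are bounded, uniformly in $t$. Invariance and Dynkin's formula give
$$
h_\rho(0,y)-h_\rho(t,y)=\int_0^t\mathbb E\big[(\mathcal A_sh_\rho(t,\cdot))(y+Y_s)\big]ds .
$$
Divide by $t$ and let $t\downarrow0$. This gives $(\partial_t+\mathcal A)h_\rho(0,y)=0$ for all $\rho$. By the first equality in (1), $u$ is a solution. ∎

## 5. Proof of Theorem B

Let $p_t(y)=(2\pi t)^{-3/2}e^{-|y|^2/2t}$. Define
$$
w(t,x,y)=(1-e^{-2t})^3\exp\big(xe^{-t}-\tfrac14e^{-2t}\big)\,p_t(y),\qquad u=\int_0^\infty w\,dt .
$$
For $|\xi|<1$ we have $3\int(e^{\xi z}-1)e^{-|z|}dz=6\xi^2/(1-\xi^2)$. Taking $\xi=e^{-t}$ gives
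$$
\frac{Lw}{w}=\frac{e^{-2t}}2-xe^{-t}+\frac{6e^{-2t}}{1-e^{-2t}}+\frac{\Delta p_t}{2p_t}=\frac{\partial_tw}{w}.
$$
The function $w$, its first and second spatial derivatives, and
$$
\int w(t,x+z,y)e^{-|z|}dz=\frac{2w(t,x,y)}{1-e^{-2t}}
$$
are all $O(\min(t^{1/2},t^{-3/2}))$, locally uniformly in $(x,y)$. Therefore $u\in C^2$, its jump integral is locally bounded, and
$$
Lu=\int_0^\infty\partial_tw\,dt=0 .
$$
Clearly $0<u\le Ce^{|x|}$. By dominated convergence, $u(x,y)\to0$ as $|y|\to\infty$. So $u$ is not constant. ∎

## 6. All nonnegative solutions in the diffusion case

Let $\nu=0$, assume (K), and let $B$ be arbitrary. The matrices $C_t=\int_0^te^{-sB}Qe^{-sB^*}ds$ are positive definite and increase with $t$. Define
$$
M=\lim_{t\to\infty}C_t^{-1},\qquad F=B-QM,\qquad\kappa=\tfrac12\operatorname{tr}(QM).
$$
For $\xi\in\mathbb R^d$ and $t\in\mathbb R$, put
$$
\xi_t=e^{tF^*}\xi,\qquad a_t(\xi)=\tfrac12\int_0^tQ\xi_s\cdot\xi_s\,ds-\kappa t,\qquad k_\xi(x)=e^{\xi\cdot x-\frac12Mx\cdot x}.
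$$
Let $E_0=\{\zeta:\sup_{t\in\mathbb R}|\zeta_t|<\infty\}$ and $E_-=\{\eta:\eta_t\to0\text{ as }t\to+\infty\}$. For $\zeta\in E_0$, the function $t\mapsto\frac12Q\zeta_t\cdot\zeta_t$ is a trigonometric polynomial. Let $\mathcal E(\zeta)$ be its mean value. Set
$$
S_0=\{\zeta\in E_0:\mathcal E(\zeta)=\kappa\},
$$
$$
S_1=\Big\{\zeta+\eta:\ \zeta\in E_0,\ \mathcal E(\zeta)<\kappa,\ \eta\in E_-,\ \int_0^\infty|\eta_t|^2dt=1\Big\},
$$
and
$$
H_\xi=\lim_{T\to\infty}\frac1T\int_0^Te^{a_t(\xi)}k_{\xi_t}\,dt\quad(\xi\in S_0),\qquad H_\xi=\int_{\mathbb R}e^{a_t(\xi)}k_{\xi_t}\,dt\quad(\xi\in S_1).
$$
A nonzero nonnegative solution $u$ is *minimal* if every solution $v$ with $0\le v\le u$ is a multiple of $u$.

**Theorem C.** *The minimal solutions are exactly the positive multiples of the functions $H_\xi$, $\xi\in S_0\cup S_1$. Two distinct parameters give proportional functions if and only if both lie in $S_0$ and have the same orbit closure under $e^{tF^*}$. The nonnegative solutions are exactly the everywhere finite integrals $\int H_\xi\,\pi(d\xi)$, where $\pi$ is a positive measure on $S_0\cup S_1$.*

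For example, take $L=\frac12\Delta+x\partial_x$ on $\mathbb R\times\mathbb R^{d-1}$. Up to constants, the minimal solutions are
$$
e^{\zeta\cdot y-x^2}\quad(|\zeta|^2=2),\qquad e^{\zeta\cdot y-x^2}\int_0^\infty r^{-|\zeta|^2/2}e^{\pm rx-r^2/4}dr\quad(|\zeta|^2<2).
$$

**Proof.** *Step 1: linear algebra.* We have $C_t'=Q-BC_t-C_tB^*$. So $M_t=C_t^{-1}$ satisfies $M_t'=M_tB+B^*M_t-M_tQM_t$. Since $M_t$ converges,
$$
MQM=MB+B^*M,\qquad\text{that is,}\qquad MF=-B^*M. \tag{8}
$$

Let $V_+$ be the real spectral subspace of $B^*$ for the eigenvalues with positive real part. Since $C_n=\sum_{k=0}^{n-1}e^{-kB}C_1e^{-kB^*}$, the quantity $\sup_tC_t\theta\cdot\theta$ is finite exactly when $\theta\in V_+$. On the other hand,
$$
\sup_tC_t\theta\cdot\theta=\sup_t\sup_x(2\theta\cdot x-M_tx\cdot x)=\sup_x(2\theta\cdot x-Mx\cdot x),
$$
which is finite exactly when $\theta\in\operatorname{Ran}M$. Hence $\operatorname{Ran}M=V_+$.

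On $\ker M=V_+^\perp$ we have $F=B$, and the eigenvalues there have real part at most $0$. By (8), the map induced by $F$ on $\mathbb R^d/\ker M$ is similar to $-B^*|_{V_+}$. Thus $s(F)\le0$.

If $Q\xi_s=0$ on $[0,1]$, then $\xi_s'=B^*\xi_s$ there, and (K) forces $\xi=0$. Hence, for some $c>0$,
$$
\tfrac12\int_0^1Q\xi_s\cdot\xi_s\,ds\ge c|\xi|^2. \tag{9}
$$
In particular $\mathcal E$ is a positive definite quadratic form on $E_0$, and $S_0$ is compact.

*Step 2: solutions correspond to measures.* By (8),
$$
Lk_\xi=\big(\tfrac12Q\xi\cdot\xi-\kappa+F^*\xi\cdot x\big)k_\xi. \tag{10}
$$
So $e^{a_t(\xi)}k_{\xi_t}$ solves $\partial_tv=Lv$. This function and its derivatives grow at most exponentially in $x$. Itô's formula therefore gives $P_tk_\xi=e^{a_t(\xi)}k_{\xi_t}$.

Call a positive measure $\mu$ *admissible* if its Laplace transform is finite everywhere and
$$
\int f(\xi_t)e^{a_t(\xi)}\mu(d\xi)=\int f\,d\mu\qquad\text{for all }t\in\mathbb R\text{ and Borel }f\ge0. \tag{11}
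$$
We claim that $\mu\mapsto u_\mu=\int k_\xi\,\mu(d\xi)$ is a bijection from admissible measures onto nonnegative solutions. It is injective by uniqueness of Laplace transforms.

Let $\mu$ be admissible. Differentiating (11) at $t=0$ gives, for $f\in C_c^1$,
$$
\int\big((\tfrac12Q\xi\cdot\xi-\kappa)f+F^*\xi\cdot\nabla f\big)d\mu=0 .
$$
Since $\mu$ has all exponential moments, a cutoff extends this to $f(\xi)=e^{\xi\cdot x}$. By (10), $Lu_\mu=0$.

Conversely, let $u$ be a nonnegative solution, taken smooth. Since $Y_t$ is Gaussian with covariance $C_t$,
$$
P_tu(x)=e^{-\frac12M_tx\cdot x}\int e^{\xi\cdot x}\mu^{(t)}(d\xi)
$$
for a positive measure $\mu^{(t)}$. By Proposition 1 this Laplace transform is finite a.e. By convexity it is finite and continuous everywhere. Thus $P_tu=u$ everywhere.

The Laplace transforms of $\mu^{(n)}$ converge at every point to $u(x)e^{\frac12Mx\cdot x}$. So the measures $\mu^{(n)}$ are bounded and tight, and every exponential is uniformly integrable with respect to them. A weak limit point $\mu$ satisfies $u=u_\mu$.

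The identity $P_tu=u$ and uniqueness of Laplace transforms give (11) for $t\ge0$. The relation $a_{t+s}(\xi)=a_t(\xi)+a_s(\xi_t)$ extends it to all $t$. This proves the claim.

The bijection is additive. Hence $u_{\mu'}\le u_\mu$ implies $\mu'\le\mu$, because $u_\mu-u_{\mu'}$ is a nonnegative solution.

*Step 3: where admissible measures live.* By (11) with $f=1$ and Fatou's lemma, the set of $\xi$ for which $a_t(\xi)\to+\infty$ as $t\to+\infty$ is $\mu$-null. The same holds for $t\to-\infty$.

If $\xi\notin E_0\oplus E_-$, the Jordan form of $F^*$ shows that $|\xi_t|\to\infty$ as $t\to+\infty$. Then $a_t(\xi)\to+\infty$ by (9). If $\xi=\zeta+\eta\in E_0\oplus E_-$, then
$$
a_t(\xi)=(\mathcal E(\zeta)-\kappa)t+O(1)\qquad(t\to+\infty). \tag{12}
$$
When $\eta=0$, (12) also holds as $t\to-\infty$. Consequently $\mu$ is carried by the two flow-invariant sets $S_0$ and
$$
O=\{\zeta+\eta:\ \mathcal E(\zeta)\le\kappa,\ \eta\ne0\}.
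$$

*Step 4: the part on $O$.* Let $S=\{\zeta+\eta\in O:\int_0^\infty|\eta_t|^2dt=1\}$. The map $(\xi,t)\mapsto\xi_t$ is a homeomorphism from $S\times\mathbb R$ onto $O$. In these coordinates, (11) says that the locally finite measure $e^{-a_t(\xi)}\mu$ is invariant under translations in $t$. Hence
$$
\mu|_O=e^{a_t(\xi)}\,\pi(d\xi)\,dt
$$
for a measure $\pi$ on $S$. Since $\mu$ is finite, (12) forces $\pi$ to be carried by $S_1$. Thus $\int_Ok_\xi\,d\mu=\int_{S_1}H_\xi\,d\pi$.

For $\xi\in S_1$, consider the measure $\int e^{a_t(\xi)}\delta_{\xi_t}dt$. It satisfies (11). As $t\to+\infty$, the point $\xi_t$ stays bounded and $e^{a_t(\xi)}$ decays exponentially. For $t\le-1$, (9) gives $a_t(\xi)\le\kappa|t|-c|\xi_t|^2$, and $|\xi_t|$ grows exponentially in $|t|$.

This measure is therefore admissible. By the previous description, it is the only admissible measure on its orbit, up to a constant. So $H_\xi$ is a minimal solution.

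*Step 5: the part on $S_0$.* For $\zeta\in S_0$, $a_t(\zeta)$ is a trigonometric polynomial in $t$. Its frequencies lie in a fixed finite set, and its coefficients are continuous in $\zeta$. Let $-b(\zeta)$ be its mean value. Then $b$ is continuous and
$$
a_t(\zeta)=b(\zeta_t)-b(\zeta).
$$
So a finite measure $\mu$ on $S_0$ is admissible exactly when $e^{-b}\mu$ is flow-invariant.

By the Kronecker–Weyl theorem, the orbit closure of $\zeta$ is a torus, possibly a point. It carries a unique invariant probability $m_\zeta$, and the orbit is equidistributed for $m_\zeta$. Hence the limit defining $H_\zeta$ exists, and
$$
H_\zeta=e^{-b(\zeta)}\int e^{b(\xi)}k_\xi\,m_\zeta(d\xi).
$$
Uniqueness of $m_\zeta$ shows that $H_\zeta$ is a minimal solution. For any admissible $\mu$, averaging (11) over $t\in[0,T]$ and using bounded convergence gives $\int_{S_0}k_\zeta\,d\mu=\int_{S_0}H_\zeta\,d\mu$.

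*Step 6: conclusion.* Steps 3–5 represent every nonnegative solution in the stated form. Conversely, an everywhere finite integral of the $H_\xi$ equals $u_\mu$ for an admissible $\mu$, so it is a solution. The statement on proportionality follows from injectivity in Step 2.

Suppose finally that $u_\mu$ is minimal. The restriction of $\mu$ to an invariant Borel set is admissible, hence proportional to $\mu$. So every invariant Borel set is null or has full measure. Countably many invariant Borel sets separate the orbits through $S_1$ and the tori in $S_0$. Thus $\mu$ is carried by a single such orbit or torus, and $u_\mu$ is a multiple of some $H_\xi$. ∎

If $s(B)\le0$, then $M=0$, $\kappa=0$, $S_0=\{0\}$ and $S_1=\emptyset$. Theorem C thus gives a second proof of the diffusion case of Theorem A. For related representation results for positive solutions of hypoelliptic evolution equations, see [7].
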